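\documentclass[10pt]{amsart}

\usepackage{amssymb, fullpage, enumitem, hyperref}

\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\IS}{IS}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\uhp}{\mathbb{H}}
\newcommand{\Ord}{\mathrm{O}}
\newcommand{\Ep}{\mathrm{E}^+}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\Dnew}{D\textup{-new}}
\newcommand{\sm}[4]{\left(\begin{smallmatrix} #1 & #2\\ #3 & #4\end{smallmatrix}\right)}
\newcommand{\lm}[4]{\begin{pmatrix} #1 & #2\\ #3 & #4\end{pmatrix}}
\newcommand{\Intpm}[2]{\langle #1, #2\rangle_{\pm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
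\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Intersection series by Poisson summation]{Modularity of intersection series on Shimura curves by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rickards proved that the signed intersection numbers of one closed geodesic on a Shimura curve with the Hecke translates of another are the coefficients of a weight two cusp form, new at the primes dividing the discriminant. We give an elementary proof of the full statement. The sign of a crossing is written as a Gaussian integral, and modularity follows from Poisson summation. The theorems of Eichler--Shimura, Jacquet--Langlands, and Kudla--Millson are not used.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Intersection numbers of arithmetic cycles often occur as coefficients of modular forms. Hirzebruch and Zagier found this on Hilbert modular surfaces (\cite{HZ76}), and Kudla and Millson built a general theory (\cite{KM90}). Instances involving geodesics on modular curves appear in the work of Darmon--Pozzi--Vonk (\cite{DPV21}) and Darmon--Harris--Rotger--Venkatesh (\cite{DHRV22}).

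In \cite{Ric22}, Rickards proved such a theorem for closed geodesics on a Shimura curve, with Hecke operators defined on optimal embeddings. His proof analyses these operators prime by prime, transfers them to homology, and applies the Eichler--Shimura isomorphism, the Jacquet--Langlands correspondence, and the structure theory of newforms. In Proposition 2.9 of \cite{DJ25}, Damm-Johnsen gave a second proof of modularity, building on work of Branchereau (\cite{Bra22}, \cite{Bra24}). It rests on the Weil representation and on the theorem of Kudla and Millson that the coefficients of their theta kernel are Poincar\'e dual to special cycles. That proposition concerns division algebras and Hecke correspondences on homology, and does not address newness.

In this paper, we prove all of Rickards's theorem directly from the definitions. The Gaussian that we use is not new: it is the Kudla--Millson form restricted to a product of two geodesics, as computed by Branchereau and Damm-Johnsen (see Section 3.2 of \cite{DJ25}). The simplification is that none of the theory surrounding it is needed. One substitution shows that its integral is the sign of a crossing, and one application of Poisson summation gives both the level and the vanishing at the cusps. Newness at a ramified prime $p$ comes from the fact that an integral quaternion whose norm is divisible by $p^2$ is itself divisible by $p$. Beyond Fourier analysis, we quote only the basic structure of quadratic and Eichler orders, and the first properties of the operators $U_p$ and $W_p$.

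\section{Overview and conventions}

Our notation follows \cite{Ric22}. Let $\Ord$ be an Eichler order of level $M$ in an indefinite rational quaternion algebra $B$ of discriminant $D\geq 1$. Thus $D$ is squarefree and coprime to $M$. Identify $B\otimes\R$ with $\Mat(2,\R)$, so that the reduced norm $\nrd$ becomes the determinant, and write $\Ord^n=\{y\in\Ord:\nrd(y)=n\}$. Throughout, $\tau=u+iv$ lies in the upper half plane $\uhp$, $\ee(z)=e^{2\pi iz}$, and $q=\ee(\tau)$. For $\gamma=\sm{a}{b}{c}{d}$ of positive determinant, $(f|\gamma)(\tau)=\det(\gamma)(c\tau+d)^{-2}f(\gamma\tau)$.

The group $B^{\times}$ acts by $\phi^y:=y\phi y^{-1}$ on the set $\Emb^+(B)$ of embeddings $\phi:K\to B$ of real quadratic fields $K\subseteq\R$. Write $[\phi]$ for the $\Ord^1$-orbit of $\phi$, and $\Ep$ for the set of orbits. The stabilizer of $\phi$ in $\Ord^1$ consists of the norm one units of $\phi(K)\cap\Ord$, so it equals $\pm\gamma_{\phi}^{\Z}$, where $\gamma_{\phi}=\phi(\epsilon)$ for a unit $\epsilon>1$. Let $\ell_{\phi}\subseteq\uhp$ be the axis of $\gamma_{\phi}$, oriented towards the attracting fixed point. If $\nrd(y)>0$, then $\ell_{\phi^y}=y\ell_{\phi}$. One period of $\ell_{\phi}$ projects to a closed geodesic on $\Ord^1\backslash\uhp$, whose lifts are the $\ell_{\phi'}$ with $\phi'\in[\phi]$.

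For oriented geodesics $\ell,\ell'$ in $\uhp$, put $\ell\cdot\ell'=1$ if $\ell'$ crosses from the right of $\ell$ to its left, $\ell\cdot\ell'=-1$ if it crosses the other way, and $\ell\cdot\ell'=0$ if there is no transverse crossing. (The opposite convention negates every series below.) The signed intersection number of two closed geodesics counts the crossings of one period of the first with all lifts of the second:
\begin{equation}\label{eq:pairing}
\Intpm{[\phi]}{[\psi]}=\sum_{\psi'\in\gamma_{\phi}^{\Z}\backslash[\psi]}\ell_{\phi}\cdot\ell_{\psi'}.
\end{equation}
The lifts form a locally finite family, so only finitely many terms are nonzero. This is the topological intersection number even if the geodesics overlap or meet at elliptic points, as one sees by replacing $\ell_{\phi}$ with a nearby equidistant curve that avoids the elliptic points. Extend the pairing bilinearly to $\C[\Ep]$.

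\begin{definition}
For $n\geq 1$, the set $\Ord^1\backslash\Ord^n$ is finite, and we define a linear operator $\widetilde{T}_n$ on $\C[\Ep]$ by
\[\widetilde{T}_n[\phi]:=\sum_{[\psi]\in\Ep}w_n(\psi,\phi)[\psi],\qquad w_n(\psi,\phi):=\left|\{\pi\in\Ord^1\backslash\Ord^n:[\psi^{\pi}]=[\phi]\}\right|.\]
Rickards's Hecke operator is $T_n:=\widetilde{T}_n$ if $\gcd(n,M)=1$, and $T_n:=0$ otherwise. For $\alpha_1,\alpha_2\in\C[\Ep]$, put
\[\IS^{\pm}_{\alpha_1,\alpha_2}(\tau):=\sum_{n=1}^{\infty}\Intpm{\alpha_1}{T_n\alpha_2}q^n,\qquad E_{\alpha_1,\alpha_2}(\tau):=\sum_{n=1}^{\infty}\Intpm{\alpha_1}{\widetilde{T}_n\alpha_2}q^n.\]
\end{definition}

A cusp form in $S_2(\Gamma_0(N))$ is new at a prime $p\mid N$ if it is Petersson orthogonal to $g(\tau)$ and $g(p\tau)$ for every $g\in S_2(\Gamma_0(N/p))$. It is $D$-new if it is new at every prime $p\mid D$.

\begin{theorem}\label{thm:main}
For all $\alpha_1,\alpha_2\in\C[\Ep]$,
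\[\IS^{\pm}_{\alpha_1,\alpha_2}\in S_2(\Gamma_0(DM^2))^{\Dnew}\qquad\text{and}\qquad E_{\alpha_1,\alpha_2}\in S_2(\Gamma_0(DM))^{\Dnew}.\]
\end{theorem}

The first assertion is the main theorem of \cite{Ric22}. It is also shown there that some $D$-new form of level $DM$ agrees with $\IS^{\pm}_{\alpha_1,\alpha_2}$ at all indices coprime to $M$, and the second assertion exhibits such a form.

By bilinearity, we assume from here on that $\alpha_j=[\phi_j]$ for $j=1,2$. Abbreviate
\[\gamma_j=\gamma_{\phi_j}=\phi_j(\epsilon_j),\qquad\ell_j=\ell_{\phi_j},\qquad E=E_{\alpha_1,\alpha_2}=\sum_{n\geq 1}c_nq^n.\]

Section \ref{sec:intersection} writes $c_n$ as a sum over quaternions of norm $n$, and Section \ref{sec:alternate} uses this to express $E$ as an average of theta series. Their transformation law is proved in Section \ref{sec:theta}. Section \ref{sec:background} gives a criterion for newness, and Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.

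\section{Intersection numbers}\label{sec:intersection}

The weights $w_n$ never have to be computed, because they disappear when substituted into \eqref{eq:pairing}.

\begin{lemma}\label{lem:cosets}
For all $n\geq 1$,
\[c_n=\frac{1}{2}\sum_{y\in\gamma_1^{\Z}\backslash\Ord^n/\gamma_2^{\Z}}\ell_1\cdot y\ell_2.\]
In particular, $c_{p^2n}=c_n$ for every prime $p\mid D$.
\end{lemma}
\begin{proof}
By the definitions,
\[c_n=\sum_{\psi\in\gamma_1^{\Z}\backslash\Emb^+(B)}w_n(\psi,\phi_2)\,(\ell_1\cdot\ell_{\psi}).\]
Each coset counted by $w_n(\psi,\phi_2)$ contains a $\pi$ with $\psi^{\pi}=\phi_2$, unique up to left multiplication by $\pm\gamma_2^{\Z}$. Apply the involution $\pi\mapsto y=\overline{\pi}=n\pi^{-1}$ of $\Ord^n$. It follows that the fibre over $\psi$ of the map
\[\Ord^n/\gamma_2^{\Z}\to\Emb^+(B),\qquad y\mapsto\phi_2^y,\]
has $2w_n(\psi,\phi_2)$ elements. This map is $\gamma_1^{\Z}$-equivariant. Moreover, $\gamma_1^{\Z}$ acts freely on the $\psi$ with $\ell_1\cdot\ell_{\psi}\neq 0$, as it translates the crossing point along $\ell_1$. The fibres over these $\psi$ therefore keep their size on passing to $\gamma_1^{\Z}$-orbits, which proves the formula.

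If $p\mid D$, then the completion $\Ord_p$ consists of all elements of $B_p$ with integral norm (Chapter 13 of \cite{Voi21}). Hence $\Ord^{p^2n}=p\Ord^n$, and the last claim follows since scalars act trivially on $\uhp$.
\end{proof}

See Corollary 1.3 of \cite{DJ25} for a related formula, obtained there from the theta lift.

\section{An integral expression for the intersection series}\label{sec:alternate}

We will integrate a Gaussian over a torus modulo units. This device goes back to Hecke's weight one theta series for real quadratic fields (\cite{Hec27}).

\begin{definition}
For $x=\sm{x_1}{x_2}{x_3}{x_4}\in\Mat(2,\R)$, let $\|x\|^2=x_1^2+x_2^2+x_3^2+x_4^2$ and
\[F_{\tau}(x):=v\,(x_1+x_4)(x_2-x_3)\,\ee(u\det x)\,e^{-\pi v\|x\|^2}.\]
The theta series of a lattice $\Lambda\subseteq\Mat(2,\R)$ is $\theta_{\Lambda}(\tau):=\sum_{x\in\Lambda}F_{\tau}(x)$.
\end{definition}

Let $(s,t)\in\R^2$ act on $\Mat(2,\R)$ by
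\[x_{s,t}:=\lm{e^sx_1}{e^tx_2}{e^{-t}x_3}{e^{-s}x_4}.\]
This amounts to multiplying $x$ on each side by a diagonal matrix in $\SL(2,\R)$. Let $\ell_0$ be the geodesic from $0$ to $\infty$.

\begin{lemma}\label{lem:gaussian}
If $x_1x_2x_3x_4\neq 0$, then
\[\int_{\R^2}F_{\tau}(x_{s,t})\,ds\,dt=\begin{cases}(\ell_0\cdot x\ell_0)\,\ee(\tau\det x) & \text{if }\det x>0,\\ 0 & \text{otherwise.}\end{cases}\]
\end{lemma}
\begin{proof}
For nonzero real $\lambda,\mu$, the function $w=\lambda e^s-\mu e^{-s}$ runs from $-\sgn(\mu)\infty$ to $\sgn(\lambda)\infty$. Thus
\[\int_{\R}\sqrt{v}\,(\lambda e^s+\mu e^{-s})e^{-\pi v(\lambda^2e^{2s}+\mu^2e^{-2s})}\,ds=e^{-2\pi v\lambda\mu}\int_{-\sgn(\mu)\infty}^{\sgn(\lambda)\infty}\sqrt{v}\,e^{-\pi vw^2}\,dw=\frac{\sgn\lambda+\sgn\mu}{2}\,e^{-2\pi v\lambda\mu}.\]
Taking $(\lambda,\mu)=(x_1,x_4)$ and $(x_2,-x_3)$, we find that the double integral is $\sigma\,\ee(\tau\det x)$, where
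\[\sigma=\frac{\sgn x_1+\sgn x_4}{2}\cdot\frac{\sgn x_2-\sgn x_3}{2}.\]
Now $\sigma\neq 0$ exactly when $x_1x_4>0>x_2x_3$. Equivalently, $\det x>0$ and the endpoints $x_2/x_4$ and $x_1/x_3$ of $x\ell_0$ have opposite signs, that is, $x\ell_0$ crosses $\ell_0$. In this case $\sigma$ is the sign of the initial point $x_2/x_4$, which is $\ell_0\cdot x\ell_0$.
\end{proof}

Choose $g_j\in\SL(2,\R)$ with $g_j^{-1}\gamma_jg_j=\sm{\epsilon_j}{0}{0}{1/\epsilon_j}$, so that $\ell_j=g_j\ell_0$, and put $L:=g_1^{-1}\Ord g_2$. If $x=g_1^{-1}yg_2$ with $y\in\Ord^n$ and $n\geq 1$, then
\begin{equation}\label{eq:transport}
\det x=n,\qquad\ell_0\cdot x\ell_0=\ell_1\cdot y\ell_2.
\end{equation}
The maps $y\mapsto\gamma_1y$ and $y\mapsto y\gamma_2$ on $\Ord$ become the actions on $L$ of the vectors $(\log\epsilon_1,\log\epsilon_1)$ and $(\log\epsilon_2,-\log\epsilon_2)$. These span a lattice $\Delta\subseteq\R^2$ that preserves $L$.

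\begin{proposition}\label{prop:integral}
The series $E$ converges on $\uhp$, and
\[E(\tau)=\frac{1}{2}\int_{\R^2/\Delta}\theta_{L_{s,t}}(\tau)\,ds\,dt.\]
\end{proposition}
\begin{proof}
We first discard the $x\in L$ having a zero entry. The $\Delta$-orbit of $x$ lies in $L$, so it is closed. As $\R^2/\Delta$ is compact, the $\R^2$-orbit of $x$ is closed too. If exactly one of $x_1,x_4$ were zero, then $x_{s,0}$ would tend to $\sm{0}{x_2}{x_3}{0}$ as $s\to\infty$ or as $s\to-\infty$, and this limit is not in the orbit. The same argument applies to $x_2,x_3$. Hence $x_1=x_4=0$ or $x_2=x_3=0$, and either way $F_{\tau}(x_{s,t})=0$ for all $s,t$. Such an $x$ contributes nothing to Lemma \ref{lem:cosets} either, since if $\det x>0$, then $x\ell_0$ has the same endpoints as $\ell_0$.

The group $\Delta$ acts freely on the set $L'$ of remaining elements. The series $\sum_{x\in L}|F_{\tau}(x_{s,t})|$ converges uniformly for $(s,t)$ in a compact set, so we may unfold:
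\[\int_{\R^2/\Delta}\theta_{L_{s,t}}(\tau)\,ds\,dt=\sum_{x\in\Delta\backslash L'}\int_{\R^2}F_{\tau}(x_{s,t})\,ds\,dt,\]
and the right hand side converges absolutely. By Lemma \ref{lem:gaussian}, Equation \eqref{eq:transport}, and Lemma \ref{lem:cosets}, it equals $2E(\tau)$.
\end{proof}

\section{Theta series}\label{sec:theta}

The functions $\theta_{\Lambda}$ are indefinite theta series in the sense of Siegel (\cite{Sie51}), and their transformation law is classical. We prove the case that we need, following the usual argument for definite forms (see \cite{Sch39}, or Chapter 10 of \cite{Iwa97}). In this section, $N=DM$.

\begin{proposition}\label{prop:theta}
Let $\Lambda=g\Ord g'$ with $g,g'\in\SL(2,\R)$.
\begin{enumerate}[label=(\roman*)]
\item If $\gamma\in\Gamma_0(N)$, then $\theta_{\Lambda}|\gamma=\theta_{\Lambda}$.
\item If $\delta\in\SL(2,\Z)$, then $(\theta_{\Lambda}|\delta)(\tau)\to 0$ as $v\to\infty$, uniformly in $u$ and for $g,g'$ in compact sets.
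\end{enumerate}
\end{proposition}

Let $(x,y)=\det(x+y)-\det x-\det y$. Write $\Lambda^{\vee}$ for the dual of $\Lambda$ under this pairing, and $\widehat{F}(y)=\int F(x)\ee(-(x,y))\,dx$ for the Fourier transform, with Lebesgue measure in the matrix entries. For real $r\neq 0$, we have
\begin{equation}\label{eq:rules}
F_{\tau+r}(x)=\ee(r\det x)F_{\tau}(x),\qquad F_{\tau}(rx)=F_{r^2\tau}(x),\qquad\widehat{F}_{\tau}=\tau^{-2}F_{-1/\tau}.
\end{equation}
The first two rules are immediate. For the third, use the orthonormal coordinates
\[(\xi_1,\xi_2,\xi_3,\xi_4)=\tfrac{1}{\sqrt{2}}(x_1+x_4,\ x_2-x_3,\ x_1-x_4,\ x_2+x_3),\]
in which
\[(x,x)=\xi_1^2+\xi_2^2-\xi_3^2-\xi_4^2,\qquad F_{\tau}(x)=2v\,\xi_1\xi_2\,e^{\pi i\tau(\xi_1^2+\xi_2^2)}e^{-\pi i\overline{\tau}(\xi_3^2+\xi_4^2)}.\]
For $z\in\uhp$ and $k\in\{0,1\}$, the one variable transform of $\xi^ke^{\pi iz\xi^2}$ is $(-iz)^{-1/2}(\xi/z)^ke^{-\pi i\xi^2/z}$. Taking $z=\tau$ and $z=-\overline{\tau}$ produces the total factor $\tau^{-2}|\tau|^{-2}$, and the rule follows since $v/|\tau|^2=\operatorname{Im}(-1/\tau)$.

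The arithmetic of the order enters through the next lemma.

\begin{lemma}\label{lem:order}
Let $\Lambda$ be as in Proposition \ref{prop:theta}.
\begin{enumerate}[label=(\roman*)]
\item If $y\in\Lambda^{\vee}$, then $Ny\in\Lambda$ and $N\det y\in\Z$.
\item If $b,d$ are integers with $d>0$ and $\gcd(d,bN)=1$, then $\sum_{h\in\Lambda/d\Lambda}\ee(b\det(h)/d)=d^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
As $(\Lambda,\det)$ is isometric to $(\Ord,\nrd)$, we may take $\Lambda=\Ord$. Its completions are as follows (Chapters 13 and 23 of \cite{Voi21}). If $p\nmid D$, then $\Ord_p\simeq\sm{\Z_p}{\Z_p}{N\Z_p}{\Z_p}$. If $p\mid D$, then $\Ord_p=R\oplus Rj$ with $\nrd(z+wj)=\Nm(z)-p\Nm(w)$, where $R$ is the ring of integers of the unramified quadratic extension of $\Q_p$. In both cases $\Ord_p$ is an orthogonal sum $A_1\oplus A_2$ with $\nrd=Q_1+NQ_2$, where $Q_k:A_k\to\Z_p$ is a quadratic form whose bilinear form is unimodular. Thus $\Ord_p^{\vee}=A_1\oplus N^{-1}A_2$, which gives (i).

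For (ii), we have $\Ord/d\Ord\simeq\Mat(2,\Z/d\Z)$, with $\nrd$ corresponding to the determinant. The sum is therefore the product of the two sums $\sum_{m,n\bmod d}\ee(\pm bmn/d)$, each of which is $d$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:theta}]
Let $V$ be the covolume of $\Lambda$, which is independent of $g,g'$. Let $b,d\in\Z$ with $d>0$, and let $\tau'\in\uhp$. Poisson summation on each coset of $d\Lambda$ gives
\[\theta_{\Lambda}\left(\frac{b}{d}+\tau'\right)=\sum_{h\in\Lambda/d\Lambda}\ee\left(\frac{b\det h}{d}\right)\sum_{x\in h+d\Lambda}F_{\tau'}(x)=\frac{1}{d^4V}\sum_{y\in\Lambda^{\vee}}G(y)\widehat{F}_{\tau'}(y/d),\]
where
\[G(y):=\sum_{h\in\Lambda/d\Lambda}\ee\left(\frac{b\det h+(h,y)}{d}\right).\]
Put $\tau'=-1/(d^2z)$ with $z\in\uhp$. By \eqref{eq:rules}, the identity becomes
\begin{equation}\label{eq:poisson}
\theta_{\Lambda}\left(\frac{b}{d}-\frac{1}{d^2z}\right)=\frac{z^2}{V}\sum_{y\in\Lambda^{\vee}}G(y)F_z(y).
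\end{equation}

For (i), let $\gamma=\sm{a}{b}{c}{d}\in\Gamma_0(N)$. Since $\theta_{\Lambda}$ is invariant under $\pm\sm{1}{1}{0}{1}$, we may assume that $d>0$. By Lemma \ref{lem:order}(i), $cy\in\Lambda$ and $c\det y\in\Z$ for all $y\in\Lambda^{\vee}$. Replace $h$ by $h+cy$ in $G(y)$. As $bc+1=ad$, the numerator becomes
\[b\det h+ad\,(h,y)+(ad+1)\,c\det y\equiv b\det h+c\det y\pmod{d},\]
so $G(y)=d^2\ee(c\det(y)/d)$ by Lemma \ref{lem:order}(ii). Now take $z=-1/\tau-c/d$, for which $b/d-1/(d^2z)=\gamma\tau$. Then \eqref{eq:poisson} reads
\[(c\tau+d)^{-2}\theta_{\Lambda}(\gamma\tau)=\frac{1}{\tau^2V}\sum_{y\in\Lambda^{\vee}}F_{-1/\tau}(y).\]
The right hand side does not depend on $\gamma$, and taking $\gamma=1$ shows that it is $\theta_{\Lambda}(\tau)$.

For (ii), suppose first that $\pm\delta=\sm{b}{*}{d}{k}$ with $d>0$. Taking $z=\tau+k/d$ in \eqref{eq:poisson} gives
\[(\theta_{\Lambda}|\delta)(\tau)=\frac{1}{d^2V}\sum_{y\in\Lambda^{\vee}}G(y)F_{\tau+k/d}(y).\]
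Here $|G(y)|\leq d^4$ and $|F_{\tau+k/d}(y)|\leq v\|y\|^2e^{-\pi v\|y\|^2}$. The term $y=0$ vanishes, and the sum of the other terms decays exponentially in $v$, uniformly as stated since $\Lambda^{\vee}=g\Ord^{\vee}g'$. If instead $\delta$ is upper triangular, then $\theta_{\Lambda}|\delta=\theta_{\Lambda}$, and the same estimate applies to the defining series.
\end{proof}

\section{Modular form background}\label{sec:background}

Let $N$ now be any positive integer, and let $p\mid N$ be prime. We use the following elementary facts (see \cite{AL70}). If $f=\sum a_nq^n\in S_2(\Gamma_0(N))$, then $f(p\tau)\in S_2(\Gamma_0(pN))$ and
\[U_pf:=\sum_{j=0}^{p-1}f|\sm{1}{j}{0}{p}=\sum_{n\geq 1}a_{pn}q^n\in S_2(\Gamma_0(N)).\]
Consequently,
\begin{equation}\label{eq:sieve}
\sum_{p\nmid n}a_nq^n=f(\tau)-(U_pf)(p\tau)\in S_2(\Gamma_0(pN)).
\end{equation}
If $p^2\nmid N$, choose $k,m\in\Z$ so that $\omega=\sm{p}{k}{N}{pm}$ has determinant $p$. Then $W_pf:=f|\omega$ defines a unitary involution of $S_2(\Gamma_0(N))$, which sends $g\in S_2(\Gamma_0(N/p))$ to $pg(p\tau)$.

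The following criterion is known; see Theorem A of \cite{DM19}. We include a proof that needs no eigenforms, starting from Serre's formula for the trace (Section 3.1 of \cite{Ser73}).

\begin{lemma}\label{lem:new}
Suppose that $p$ divides $N$ exactly once. If $f\in S_2(\Gamma_0(N))$ satisfies $U_p^2f=f$, then $f$ is new at $p$.
\end{lemma}
\begin{proof}
Let $P$ be the orthogonal projection onto $S_2(\Gamma_0(N/p))$. We must show that $Pf=PW_pf=0$. The map $P$ averages over the $p+1$ cosets in $\Gamma_0(N)\backslash\Gamma_0(N/p)$, which are classified by their bottom rows in $\mathbb{P}^1(\mathbb{F}_p)$. The identity and the matrices
\[\frac{1}{p}\,\omega\lm{1}{j}{0}{p}=\lm{1}{j+k}{N/p}{jN/p+pm},\qquad 0\leq j<p,\]
represent these cosets, so $(p+1)P=1+U_pW_p$. In other words, $U_p=(pP-(1-P))W_p$. By Pythagoras, the Petersson norm of any $h\in S_2(\Gamma_0(N))$ satisfies
\[\|U_ph\|^2=\|h\|^2+(p^2-1)\|PW_ph\|^2.\]
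Thus $\|f\|\leq\|U_pf\|\leq\|U_p^2f\|=\|f\|$, which forces $PW_pf=0$ and $PW_pU_pf=0$. The first equation gives $U_pf=-W_pf$, and then the second gives $Pf=0$.
\end{proof}

\section{Proof of modularity}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:integral}, $E$ is a convergent power series in $q$, so it is holomorphic on $\uhp$. The same proposition expresses $E$ as an integral of the series $\theta_{g\Ord g'}$ over a compact family of pairs $(g,g')$. By Proposition \ref{prop:theta}, it is invariant in weight two under $\Gamma_0(DM)$ and vanishes at every cusp. Therefore $E\in S_2(\Gamma_0(DM))$.

Applying \eqref{eq:sieve} once for each prime dividing $M$ turns $E$ into $\IS^{\pm}_{\alpha_1,\alpha_2}$, and multiplies the level by a divisor of $M$. Therefore $\IS^{\pm}_{\alpha_1,\alpha_2}\in S_2(\Gamma_0(DM^2))$.

Finally, let $p\mid D$ be prime, so that $p$ divides each of $DM$ and $DM^2$ exactly once. We have $c_{p^2n}=c_n$ by Lemma \ref{lem:cosets}, and $\gcd(p^2n,M)=\gcd(n,M)$. Hence $U_p^2$ fixes both $E$ and $\IS^{\pm}_{\alpha_1,\alpha_2}$, and both are new at $p$ by Lemma \ref{lem:new}.
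\end{proof}

\begin{remark}
The proof uses the compactness of the two closed geodesics, but never that of $\Ord^1\backslash\uhp$. For this reason the case $D=1$ needs no separate treatment. There is also no condition on the discriminants of $\phi_1$ and $\phi_2$, and the two quadratic fields may coincide.
\end{remark}

\end{document}
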